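\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Minimum number of odd cycles in graphs of given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-vertex graph of minimum degree greater than $n/2$ contains odd cycles, and we determine how many it must contain. Let $\delta\ge n/2$, put $\Delta=n-\delta$, and write $n=k\Delta+\rho$ with $0\le\rho<\Delta$. For every odd $m\ge5$, we prove that an $n$-vertex graph of minimum degree at least $\delta$ has at least
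\[
\delta^m-(k-1)\Delta^m-\rho^m
\]
closed walks of length $m$, and we describe all the graphs that attain this bound. The result holds for every $n$. It gives the minimum density of every odd cycle at every minimum degree, and also among regular graphs of every density above $1/2$. The previously known lower bounds are tight only at the densities $1-1/k$.

The main new ingredient is a decomposition of the codegree matrix of the complement, which handles all cycle lengths at once. We analyze it with a greedy procedure related to algorithms for facility location.
\end{abstract}

\section{Introduction}

By Mantel's theorem, more than $n^2/4$ edges force a triangle in an $n$-vertex graph. For large $n$, they force an odd cycle of any fixed length as well. There are two standard ways to ask how abundant these cycles must be. The first, due to Erd\H os, Faudree and Rousseau~\cite{EFR}, is to count the edges that lie in them. Grzesik, Hu and Volec~\cite{GHV} solved that problem for large graphs with $\lfloor n^2/4\rfloor+1$ edges and every odd length at least five. The second, which goes back to Rademacher and Erd\H os, is to count the cycles themselves. This paper is about the second.

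Razborov~\cite{Raz} found the minimum triangle density at every edge density, and Reiher~\cite{Rei} did the same for all cliques. The answer has a separate arc between every two consecutive \emph{Tur\'an densities} $1-1/k$. Much less is known about longer odd cycles. Bennett, Dudek, Lidick\'y and Pikhurko~\cite{BDLP} used flag algebras to determine the minimum density of $C_5$ at the Tur\'an densities. Recently, Im, Kim and Yang~\cite{IKY} proved that for every odd $m$, edge density $p\ge2/3$ forces homomorphism density of $C_m$ at least
\begin{equation}\label{eq:goodman}
p^m-p(1-p)^{m-1},
\end{equation}
and they announced the same bound for $1/2<p<2/3$. This is again tight only at the Tur\'an densities.

We determine what happens between the Tur\'an densities, for all odd cycles, when the minimum degree is prescribed. For cliques, this version of the problem was studied by Lo~\cite{Lo}, who proposed the following construction with a triangle-free graph $H$. Graphs of the same shape give the upper bounds in~\cite{BDLP}.

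\begin{construction}\label{con}
Let $n=k\Delta+\rho$, where $k\ge2$ and $0\le\rho<\Delta$. Take $k-1$ independent sets of size $\Delta$, and a $\rho$-regular graph $H$ on $\Delta+\rho$ vertices with no odd cycle of length at most $m$. Add all the edges between these $k$ parts.
\end{construction}

The resulting graph is $(n-\Delta)$-regular. If $\Delta+\rho$ is even, then $H$ exists and can be chosen bipartite. Our main result says that these graphs are optimal. We write $\hom(C_m,G)$ for the number of closed walks of length $m$ in $G$.

\begin{theorem}\label{thm:main}
Let $m\ge5$ be odd, and let $n$ and $\delta$ be integers with $n/2\le\delta<n$. Put $\Delta=n-\delta$, and write $n=k\Delta+\rho$ with $0\le\rho<\Delta$. Every $n$-vertex graph $G$ of minimum degree at least $\delta$ satisfies
\[
\hom(C_m,G)\ge\delta^m-(k-1)\Delta^m-\rho^m .
\]
Equality holds if and only if $G$ is given by Construction~\ref{con}.
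\end{theorem}

\begin{cor}\label{cor:density}
Fix an odd $m\ge5$ and $p\in[1/2,1)$, and let $q=1-p$ and $k=\lfloor1/q\rfloor$. The minimum number of copies of $C_m$ in an $n$-vertex graph of minimum degree at least $pn$ is
\[
\bigl(p^m-(k-1)q^m-(1-kq)^m+o(1)\bigr)\frac{n^m}{2m}.
\]
\end{cor}

The density in Corollary~\ref{cor:density} exceeds~\eqref{eq:goodman} by $q^m(r-r^m)$, where $r$ is the fractional part of $1/q$. Since Construction~\ref{con} is regular, the corollary also solves the edge-density problem within the class of regular graphs. We do not solve the edge-density problem for arbitrary graphs, whose answer is different; see Section~\ref{sec:remarks}.

The proof works with the complement of $G$, which should have $k$ components. The graph $H$ is far from unique, and it can have many large eigenvalues whose odd powers cancel. A tight argument has to preserve this cancellation. When $\rho/\Delta$ is large, we achieve this by bounding the codegree matrix of the complement entrywise by the sum of a matrix of rank at most two and a non-negative matrix with small row sums. The size of the first summand is controlled by a greedy choice of centers, in the spirit of Mettu and Plaxton~\cite{MP} and Jain and Vazirani~\cite{JV}. When $\rho/\Delta$ is small, a theorem of Chase~\cite{Chase} on triangles shows that $k$ eigenvalues of the complement are nearly as large as possible. We round their eigenvectors to a partition and show that every edge leaving a part causes a loss.

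Section~\ref{sec:prelim} sets up the notation and the passage to the complement. Sections~\ref{sec:large} and~\ref{sec:small} treat large and small remainders. Section~\ref{sec:exact} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} contains some remarks.

\section{Notation and preliminaries}\label{sec:prelim}

Fix $m$ and $G$ as in Theorem~\ref{thm:main}, and let $r=\rho/\Delta$. We give every vertex mass $1/\Delta$. Throughout, $|S|$ denotes the \emph{mass} of a set $S$, and integrals and inner products of functions refer to this measure. The total mass is $L=k+r\ge2$. We write $a_+=\max(a,0)$.

A \emph{kernel} is a real function on pairs of vertices. It acts on functions by $(Kf)(x)=\int K(x,y)f(y)\,dy$, kernels are multiplied as operators, and $\tr K=\int K(x,x)\,dx$. Inequalities between kernels are entrywise. Let $J$ be the all-one kernel, $W$ the adjacency kernel of $G$, and $U=J-W$. Then $\hom(C_m,G)=\Delta^m\tr W^m$. Define
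\[
N(x)=\{y:U(x,y)=1\},\qquad d(x)=1-|N(x)|\ge0,\qquad D=\int d,
\]
and $u(x,y)=U^2(x,y)=|N(x)\cap N(y)|$. Thus $N(x)$ is the closed neighborhood of $x$ in the \emph{complement} of $G$. All entries of positive powers of $U$ lie in $[0,1]$, and all eigenvalues of $U$ lie in $[-1,1]$.

\subsection{Passing to the complement}

Lower bounds on $\tr W^m+\tr U^m$ in terms of the edge density appear in~\cite{KL,IKY}. We need one in terms of the minimum degree. Let
\[
\Phi=(1+r)^{m-3}\int\bigl(rd+d^2/2\bigr).
\]

\begin{lem}\label{lem:compl}
We have $\tr W^m+\tr U^m\ge(L-1)^m+1+m\Phi$, with equality if $d\equiv0$.
\end{lem}

\begin{proof}
For $s\in[0,1]$, let $U_s$ be $U$ plus the operator of multiplication by $sd$, and let $W_s=J-U_s$. Since $U_1\one=\one$ and $m$ is odd, $\tr W_1^m+\tr U_1^m=(L-1)^m+1$. Moreover,
\[
\frac{\partial}{\partial s}\bigl(\tr W_s^m+\tr U_s^m\bigr)=-m\int d(x)\,(W_s^{m-1}-U_s^{m-1})(x,x)\,dx .
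\]
The kernel $W_s^2-U_s^2$ has entries $L-2+(1-s)(d(x)+d(y))\ge0$. Hence $W_s^2\ge U_s^2\ge0$, and so
\[
W_s^{m-1}-U_s^{m-1}\ge(W_s^2-U_s^2)W_s^{m-3}.
\]
Also $U_s^2\one\ge1-(1-s)(2d+D)$, which gives $W_s^2\one\ge(L-1)^2$. The diagonal entry in the integral is therefore at least $(L-2+(1-s)d(x))(L-1)^{m-3}$. Integrate over $s$ and use $L\ge2+r$.
\end{proof}

Theorem~\ref{thm:main} will follow quickly from the next statement.

\begin{prop}\label{prop:main}
If
\begin{equation}\label{eq:hyp}
\tr U^m\ge k+r^m+m\Phi,
\end{equation}
then $d\equiv0$ and the complement of $G$ has exactly $k$ components.
\end{prop}

If $r=0$, then~\eqref{eq:hyp} gives $k+m\Phi\le\tr U^m\le\tr U^2\le k$. So $d\equiv0$ and the eigenvalue $1$ has multiplicity $k$, as required. From now on $r>0$, and in particular $\Delta\ge2$.

\subsection{Triangles}

\begin{theorem}[Chase~\cite{Chase}]
Let $0\le c<b$. A graph with $ab+c$ vertices and maximum degree at most $b-1$ has at most $a\binom b3+\binom c3$ triangles.
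\end{theorem}

Replace every vertex of the complement of $G$ by a large clique, apply this theorem, and let the size of the cliques grow. This gives the second of the two inequalities
\begin{equation}\label{eq:moments}
\tr U^2\le k+r,\qquad \tr U^3\le k+r^3 .
\end{equation}
The first holds because $\tr U^2=L-D$.

\section{Large remainder --- proof of Proposition~\ref{prop:main} for $r\ge0.512$}\label{sec:large}

In this section $0.512\le r<1$ and $t=1-r$. For a function $\beta$, write $\bar\beta(x,y)=(\beta(x)+\beta(y))/2$. The following lemma, which does not involve $m$, is the core of the paper.

\begin{lem}\label{lem:key}
Let $U$ be a symmetric $0/1$ kernel, with arbitrary diagonal, on a vertex set of mass $k+r$. Suppose that $|N(x)|=1$ for every $x$. Then there is a function $\beta\ge t$ such that $\zeta=(u-\bar\beta)_+$ satisfies
\[
\zeta\one\le r^2\qquad\text{and}\qquad\int\beta\le k(1-r^2).
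\]
\end{lem}

We prove the lemma in the next four subsections.

\subsection{The choice of $\beta$}

Let $\beta$ minimize $r^2\int\beta+\frac12\iint(u-\bar\beta)_+^2$ subject to $\beta\ge t$. Differentiating with respect to $\beta(x)$ shows that $\zeta\one\le r^2$, and that
\begin{equation}\label{eq:tight}
(\zeta\one)(x)=r^2\quad\text{whenever }\beta(x)>t .
\end{equation}

\begin{claim}\label{cl:beta}
Every $x$ satisfies $\beta(x)\le r+t/2$ and $\beta(x)-t\le r(\beta(x)+t)/2$.
\end{claim}

\begin{proof}
We may assume $\beta(x)>t$. Let $F=\{y:\zeta(x,y)>0\}$, and let $a$ and $b$ be the averages of $u(x,\cdot)$ and $\beta$ over $F$. Then $a|F|\le1$, and~\eqref{eq:tight} says that $\beta(x)=2a-2r^2/|F|-b$. The average of $u$ over $F\times F$ is at least
\[
\int_{N(x)}\bigl(|N(z)\cap F|/|F|\bigr)^2dz\ge a^2 .
\]
Since $\zeta\one\le r^2$, it follows that $b\ge a^2-r^2/|F|$. Using this and $b\ge t$, respectively, we get
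\[
\beta(x)\le(2-r^2)a-a^2\qquad\text{and}\qquad\beta(x)\le2(1-r^2)a-t .
\]
The first bound is at most $(1-r^2/2)^2$, and this is at most $(1+r)/2=r+t/2$ for $r\ge0.512$. The first bound is also at most $1-r^2a$. Eliminating $a$ with the second bound yields $(2-r^2)(\beta(x)-t)\le2rt$. Hence $(2-r)(\beta(x)-t)\le2rt$, which is the other assertion.
\end{proof}

\subsection{The choice of centers}

We choose vertices $x_1,x_2,\dots$ one at a time, and write
\[
b_j=\beta(x_j),\quad N_j=N(x_j),\quad N_{<j}=\bigcup_{i<j}N_i,\quad O_j=N_j\cap N_{<j},\quad o_j=|O_j| .
\]
Step $j$ is \emph{early} if $o_i\le t$ for all $i<j$, and \emph{late} otherwise. A vertex $y$ is \emph{eligible} at step $j$ if $\beta(y)>t$ and
\[
|N(y)\cap N_{<j}|<\begin{cases}\beta(y)&\text{if the step is early,}\\(\beta(y)+t)/2&\text{if the step is late.}\end{cases}
\]
Let $x_j$ be an eligible vertex with the largest value of $\beta$. We stop when no vertex is eligible or when $k+1$ centers have been chosen. Let $\ell$ be the number of centers.

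The set of eligible vertices can only shrink, so $b_1\ge\dots\ge b_\ell>t$. Let $h$ be the first index with $o_h>t$, if there is one. The steps up to and including $h$ are early, and
\begin{equation}\label{eq:o}
o_j<b_j\ \text{ for all }j,\qquad o_j<(b_j+t)/2\ \text{ for all }j\ne h .
\end{equation}
For a vertex $y$, define
\[
I(y)=\{i:\zeta(x_i,y)>0\},\qquad B(y)=\beta(y)+\sum_{i\le\ell}\zeta(x_i,y),\qquad\sigma(y)=|N(y)\cap N_{<\ell+1}| .
\]
By~\eqref{eq:tight},
\begin{equation}\label{eq:B}
\int B=\int\beta+\ell r^2 .
\end{equation}
Call $y$ \emph{plain} if $I(y)=\{i\}$ for some $i$ with $b_i\ge\beta(y)$. In that case $B(y)\le u(x_i,y)$.

\begin{claim}\label{cl:B}
Let $I=I(y)$ and $N_I=\bigcup_{i\in I}N_i$.
\begin{enumerate}
\item[(a)] Suppose that $I$ has at least two elements, and let $i=\min I$. Let $j=h$ if $h\in I\setminus\{i\}$, and let $j\in I\setminus\{i\}$ be arbitrary otherwise. Then
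\[
B(y)\le|N(y)\cap N_I|+|N(y)\cap O_j|-(b_i+b_j)/2 .
\]
\item[(b)] If $I\ne\emptyset$ and $y$ is not plain, then $B(y)\le\sigma(y)+|N(y)\cap O_j|-\max(o_j,t)$ for some $j$.
\end{enumerate}
In particular, $B(y)\le\sigma(y)$ whenever $I\neq\emptyset$.
\end{claim}

\begin{proof}
For (a), we have
\[
B(y)=\sum_{l\in I}u(x_l,y)-\frac{b_i+b_j}2-\sum_{l\in I\setminus\{i,j\}}\frac{b_l+\beta(y)}2 .
\]
The first sum is at most $|N(y)\cap N_I|+\sum_{l\in I\setminus\{i\}}|N(y)\cap O_l|$. Now use~\eqref{eq:o} and $\beta(y)\ge t$.

Part (b) follows from (a) unless $I=\{i\}$ and $\beta(y)>b_i$. In that case $y$ was not eligible at step $i$, and
\[
B(y)=u(x_i,y)+\frac{\beta(y)-b_i}2\le\sigma(y)+|N(y)\cap O_i|-\Bigl(|N(y)\cap N_{<i}|-\frac{\beta(y)-b_i}2\Bigr).
\]
The last bracket is at least $b_i$ if step $i$ is early, and at least $(b_i+t)/2$ if it is late. By~\eqref{eq:o}, it is at least $\max(o_i,t)$ in both cases.
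\end{proof}

\subsection{Case 1 --- At most $k$ centers}

Here no vertex is eligible at step $\ell+1$. Thus every $y$ satisfies one of the following: $B(y)\le\sigma(y)$; or $B(y)=t$; or step $\ell+1$ is late, $B(y)=\beta(y)$ and $\sigma(y)\ge(\beta(y)+t)/2$. With Claim~\ref{cl:beta}, each of these gives $B(y)\le t+r\sigma(y)$. If $\ell\le k-1$, then~\eqref{eq:B} and $\int\sigma\le\ell$ yield
\[
\int\beta\le tL+(k-1)(r-r^2)=k(1-r^2).
\]

Suppose that $\ell=k$, and let $\Omega=\sum_jo_j$. The vertices outside $N_{<k+1}$ have mass $r+\Omega$. So $q=1-\sigma$ satisfies $0\le q\le r+\Omega$ and $\int q=r+\Omega$. We claim that
\[
B-\sigma\le\frac{\Omega}{r+\Omega}\,q .
\]
If $\Omega\ge t$, this follows from $B-\sigma\le tq$. If $\Omega<t$, then step $k+1$ is early, so at every vertex $B-\sigma$ is either non-positive or equal to $q-r$. The inequality holds in both cases. Integrating gives $\int B\le(k-\Omega)+\Omega=k$, and~\eqref{eq:B} finishes this case.

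\subsection{Case 2 --- Exactly $k+1$ centers}

By~\eqref{eq:B}, we have to show that $\int B\le k+r^2$. Now the neighborhoods of the centers must overlap: $\sum_jo_j\ge k+1-L=t$. Define
\[
\psi(z)=\max_{j:\,z\in O_j}\frac{t}{\max(o_j,t)},\qquad P=U\psi,\qquad a_i=\int_{N_i}\psi,
\]
where an empty maximum is zero. Note that $0\le\psi\le1$ and $\int P=\int\psi$.

\begin{claim}\label{cl:net}
$\sum_i\min(a_i,t)\ge t+\int\psi$.
\end{claim}

\begin{proof}
If every $a_i\le t$, then $\sum_ia_i-\int\psi=\sum_j\int_{O_j}\psi\ge\sum_j\min(o_j,t)\ge t$.

Otherwise, let $i$ be the first index with $a_i>t$. We assign each $z$ with $\psi(z)>0$ to an index $j\ne i$ such that $z\in N_j$. If $z\in N_{<i}$, choose such a $j<i$. If not, choose an index attaining the maximum in the definition of $\psi(z)$; this index exceeds $i$. In both cases, the integral of $\psi$ over the vertices assigned to $j$ is at most $\min(a_j,t)$. The index $i$ supplies the additional $t$.
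\end{proof}

If $I(y)\neq\emptyset$ and $y$ is not plain, then Claim~\ref{cl:B}(b) gives
\[
B(y)\le1-t+\frac{t}{\max(o_j,t)}\,|N(y)\cap O_j|\le r+P(y).
\]
If $y$ is plain and $I(y)=\{i\}$, then $B(y)\le P(y)+w_i(y)$, where $w_i(y)=\int_{N(y)\cap N_i}(1-\psi)$. Since $0\le w_i\le1-a_i$ and $\int w_i=1-a_i$, convexity gives $\int(w_i-r)_+\le(t-a_i)_+$.

Suppose that $\beta(y)\le r+P(y)$ for every $y$ with $I(y)=\emptyset$. Then Claim~\ref{cl:net} yields
\[
\int B\le rL+\int\psi+\sum_{i=1}^{k+1}(t-a_i)_+\le rL+kt=k+r^2 .
\]

It remains to consider a vertex $x$ that maximizes $\beta-P$ among the vertices with $I=\emptyset$, and has $\beta(x)>r+P(x)$. Since $r>t$, we have $(\zeta\one)(x)=r^2$. The next claim therefore gives $\int B\le L-r^2\le k+r^2$, and completes the proof of Lemma~\ref{lem:key}.

\begin{claim}
$B(y)+\zeta(x,y)\le1$ for every $y$.
\end{claim}

\begin{proof}
Claims~\ref{cl:beta} and~\ref{cl:B} give $B\le1$, so we may assume that $\zeta(x,y)>0$. Write $I=I(y)$ and $S=B(y)+\zeta(x,y)$.

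If $I=\emptyset$, then $S=u(x,y)+(\beta(y)-\beta(x))/2$. This is at most $1$, because $\beta(y)-\beta(x)\le P(y)-P(x)\le1-u(x,y)$. If $I=\{i\}$, then $\zeta(x_i,x)=0$ gives
\[
S=u(x_i,y)+u(x,y)-\bar\beta(x_i,x)\le1+u(x_i,x)-\bar\beta(x_i,x)\le1 .
\]

Now let $i$ and $j$ be as in Claim~\ref{cl:B}(a). If $b\ge t$ and $A$ is contained in a union of sets $O_l$ with $o_l\le b$, then $\psi\ge t/b$ on $A$. Since $P(x)<\beta(x)-r\le t/2$, we get
\begin{equation}\label{eq:A}
|N(x)\cap A|\le\beta(x)-r+(b-t)/2 .
\end{equation}
In the two cases below, we combine a bound on $u(x,y)$ with Claim~\ref{cl:B}(a) and with $\zeta(x,y)\le u(x,y)-(\beta(x)+t)/2$.

Suppose that $b_i\ge\beta(x)$. We use $u(x,y)\le1-|N(y)\cap O_j|+|N(x)\cap O_j|$, and~\eqref{eq:A} with $A=O_j$ and $b=b_j$. The result is $S\le1+(\beta(x)-b_i)/2\le1$.

Suppose that $b_i<\beta(x)$, so that $x$ was not eligible at step $i$. We use
\[
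u(x,y)\le\bigl(1-|N(y)\cap N_I|\bigr)+\bigl(1-|N(x)\cap N_{<i}|\bigr)+|N(x)\cap N_{<i}\cap N_I| ,
\]
and~\eqref{eq:A} with $A=N_{<i}\cap N_I$ and $b=b_i$. The result is
\[
S\le1+\bigl(o_j-b_j/2\bigr)-\bigl(|N(x)\cap N_{<i}|-\beta(x)/2\bigr).
\]
If $j\ne h$, the first bracket is at most $t/2$ and the second is at least $t/2$. If $j=h$, then step $i$ is early. The first bracket is then at most $b_j/2$, and the second is at least $\beta(x)/2>b_j/2$.
\end{proof}

\subsection{Counting closed walks}

Let $U$ be as in Lemma~\ref{lem:key}, and write $m=2j+1$. In $\tr U^m=\tr(Uu^j)$, apply $u\le\zeta+\bar\beta$ to one factor after another:
\[
\tr U^m\le\tr(U\zeta^j)+\sum_{i=0}^{j-1}\tr\bigl(\bar\beta\,U^{m-2-2i}\zeta^i\bigr).
\]
The kernel $U^{m-2-2i}\zeta^i$ is non-negative, and its row and column integrals are at most $r^{2i}$. So the $i$-th summand is at most $r^{2i}\int\beta$. Also $\tr(U\zeta^j)\le\langle\one,\zeta^j\one\rangle\le r^{2j}L$. Hence
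\begin{equation}\label{eq:reg}
\tr U^m\le r^{m-1}(k+r)+k(1-r^{m-1})=k+r^m .
\end{equation}

We return to the kernel $U$ of our graph $G$. Add a large number $K$ of new all-one diagonal blocks, each on $\Delta$ vertices. Join every old vertex $x$ to $\Delta d(x)$ new vertices, using no new vertex twice, and set the diagonal entries of the used new vertices to zero. The new kernel satisfies the assumptions of Lemma~\ref{lem:key} with $k+K$ in place of $k$. Each of the $\Delta^2D$ deleted entries lies in at most $m\Delta^{m-2}$ closed $m$-walks of its block. Thus~\eqref{eq:reg} gives
\[
\tr U^m+K-mD\le k+K+r^m .
\]
As $r(1+r)^2>1$, this is compatible with~\eqref{eq:hyp} only if $D=0$.

So $U$ itself satisfies~\eqref{eq:reg}, with equality. This forces $\int\beta=k(1-r^2)$ and $\zeta\one=r^2$, and it forces $u=\zeta+\bar\beta>0$ wherever $U^{m-2}>0$. The diagonal of $U$ is one and $m\ge5$, so vertices at distance at most three in the complement of $G$ are at distance at most two. Consequently $u=\zeta+\bar\beta$ on $C\times C$ for every component $C$. Integrating over $C\times C$ gives $\int_C\beta=1-r^2$. Hence there are exactly $k$ components.

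\section{Small remainder --- proof of Proposition~\ref{prop:main} for $r<0.512$}\label{sec:small}

Assume~\eqref{eq:hyp} and $0<r<0.512$. Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of $U$, and let $\xi=\sum_{i\le k}(1-\theta_i)$.

\subsection{The eigenvalues}

\begin{claim}\label{cl:gap}
$\theta_k\ge0.87$ and $\theta_{k+1}\le0.61$.
\end{claim}

\begin{proof}
Let $y_i=(\theta_i)_+^2$, $y=y_k$ and $\lambda=\sum_{i\le k}(1-y_i)$. We have $\sum_iy_i^{5/2}\ge k$ and $\sum_{i>k}y_i\le r+\lambda$. If $y<1$, concavity gives
\[
\lambda\,\frac{1-y^{5/2}}{1-y}\le\sum_{i\le k}(1-y_i^{5/2})\le y^{3/2}(r+\lambda),
\qquad\text{so}\qquad\lambda\,\frac{1-y^{3/2}}{1-y}\le ry^{3/2}.
\]
As $\lambda\ge1-y$, we obtain $y^{3/2}\ge1/(1+r)$, and hence $\theta_k\ge0.87$. As $(1-y^{3/2})/(1-y)\ge\frac32y^{3/2}$, we obtain $\lambda\le2r/3<0.3414$. Both conclusions are trivial if $y=1$. By~\eqref{eq:moments},
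\begin{equation}\label{eq:tail}
\sum_{i>k}\theta_i^2\le r+\lambda\le r+2\xi,\qquad\sum_{i>k}\theta_i^3\le r^3+3\xi .
\end{equation}

Suppose that $a=\theta_{k+1}>0.61$. By~\eqref{eq:tail}, $a\le0.924$. We first check that $\sum_i\theta_i^5\ge k+r^5$. For $m=5$, this follows from~\eqref{eq:hyp}. For $m\ge7$, we have $\theta_i^5-\theta_i^m\ge0.49(1-y_i)$ for $i\le k$, and $a^5-a^m\ge a^5(1-a^2)\ge0.053$. The squares of the negative eigenvalues sum to at most $0.14+\lambda$. Therefore
\[
\sum_i\theta_i^5\ge k+0.053+0.49\lambda-(0.14+\lambda)^{5/2}\ge k+0.045\ge k+r^5,
\]
where by concavity it suffices to check the middle inequality at the two ends of the range of $\lambda$.

Let $\pi(\theta)=\frac34\theta^3+\frac14\theta^2-\theta^5=\theta^2(1-\theta)(\theta+\frac12)^2$. This function is non-negative on $[-1,1]$ and log-concave on $(0,1)$. By~\eqref{eq:moments},
\[
\sum_i\pi(\theta_i)\le\tfrac34r^3+\tfrac14r-r^5\le0.1935 .
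\]
Since $\pi(a)\ge0.131$ and $\pi(\theta_i)\ge1.42(1-\theta_i)$ for $i\le k$, we get $\xi\le0.045$. Then $a\le0.776$, and the two estimates improve to $\pi(a)\ge0.1788$ and $\pi(\theta_i)\ge1.93(1-\theta_i)$. Hence $\xi\le0.0077$. Now~\eqref{eq:tail} gives
\[
a^3\le r^3+3\xi+(r+2\xi-a^2)^{3/2}<0.22<0.61^3,
\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:xi}
If $m=5$, then $\xi/0.0083+D/0.0091\le1$. If $m\ge7$, then $\xi+D\le0.02/(m-3)$.
\end{lem}

\begin{proof}
Let $T=\sum_{i>k}\theta_i^m$. By~\eqref{eq:hyp},
\begin{equation}\label{eq:T}
\sum_{i\le k}(1-\theta_i^m)+mr(1+r)^{m-3}D\le T-r^m .
\end{equation}

Suppose that $m=5$, and let $a\in(0,0.61]$ be an upper bound on $\theta_{k+1}$. For $\theta\le a$, expanding $\theta^2(a-\theta)(\theta+a/2)^2\ge0$ gives $\theta^5\le\frac34a^2\theta^3+\frac14a^3\theta^2$. So by~\eqref{eq:tail}, the right side of~\eqref{eq:T} is at most $R_a+0.951\xi$, where
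\[
R_a=\tfrac34a^2r^3+\tfrac14a^3r-r^5\le0.0328 .
\]
(For $a=0.61$, the maximum is attained at $r=0.468\ldots$.) The sum in~\eqref{eq:T} is at least $5\cdot0.87^4\xi$, which gives $\xi\le0.018$. It is also at least $5\xi-10\xi^2$, which now gives $\xi\le0.0083$ and
\[
3.96\,\xi+5r(1+r)^2D\le R_a .
\]
Take $a=0.61$ if $r\ge0.3$. If $r<0.3$, then~\eqref{eq:tail} allows $a=0.563$. In both cases $R_a\le0.0451\,r(1+r)^2$. Thus $3.96\,\xi/0.0328+5D/0.0451\le1$, which is enough.

Suppose that $m\ge7$. From $7\cdot0.87^6\xi\le T\le0.61^5(r+2\xi)$ we get $r+2\xi\le0.543$. By Claim~\ref{cl:gap} and convexity,
\[
T\le0.61^m+0.171^{m/2}\le0.0335\cdot0.61^{m-7}.
\]
The sum in~\eqref{eq:T} is at least $1-e^{-m\xi}$. Hence $m\xi\le0.035$, and the sum is at least $0.98\,m\xi$. We also have $T\le0.61^{m-7}(r+2\xi)^{7/2}$. Together with $\xi\le T/6.86$, this gives $r+2\xi\le1.07r$ and $T\le1.3\cdot0.61^{m-7}r^{7/2}$. We use this last bound when $r\le1/3$, and note that $r(1+r)^4\ge1$ when $r\ge1/3$. In all cases,
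\[
T\le0.0335\cdot0.61^{m-7}\min\bigl(1,\,r(1+r)^4\bigr).
\]
Now~\eqref{eq:T} yields $m(\xi+D)\le0.0342\cdot0.61^{m-7}$, and the lemma follows.
\end{proof}

\subsection{Finding the parts}

For a set $S$, let $\partial S=\int_S\bigl(1-|N(y)\cap S|\bigr)\,dy$. Put $\eps^*=0.073/(m-3)\le0.0365$.

\begin{lem}\label{lem:round}
There is a partition $Q_1,\dots,Q_k$ of the vertex set such that $|Q_i|\ge0.9$ and $\partial Q_i\le\eps^*$ for every $i$, and $\sum_i\partial Q_i+D\le2\eps^*$.
\end{lem}

\begin{proof}
Let the coordinates of $v(x)\in\mathbb R^k$ be the values at $x$ of orthonormal eigenfunctions for $\theta_1,\dots,\theta_k$, and let $\Theta=\operatorname{diag}(\theta_1,\dots,\theta_k)$. Bessel's inequality gives $\|\Theta v(x)\|\le1$, so $\|v(x)\|^2\le1.02$ by Lemma~\ref{lem:xi}. Since $U^2\one\le1-d$,
\begin{equation}\label{eq:dir}
\iint u(x,y)\|v(x)-v(y)\|^2+2\int d\,\|v\|^2\le2\sum_{i\le k}(1-\theta_i^2)\le4\xi .
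\end{equation}
Choose $c_1,\dots,c_k\in\mathbb R^k$ minimizing $\kappa=\int\min_i\|v(y)-c_i\|^2\,dy$.

We bound $\kappa$ by volume sampling, as in~\cite{DRVW}. Pick $(x_1,\dots,x_k)$ at random with density $\det(v(x_1),\dots,v(x_k))^2/k!$. By the Cauchy--Binet formula, the one-point and two-point intensities of this sample are $\|v(x)\|^2$ and
\[
\|v(x)\|^2\|v(y)\|^2-(v(x)\cdot v(y))^2\le1.02\,\|v(x)-v(y)\|^2 .
\]
By~\eqref{eq:dir}, the variable $\omega=\sum_id(x_i)+\sum_{i<j}u(x_i,x_j)$ has expectation at most $2.04\,\xi\le0.017$. The sets $N(x_i)$ miss mass at most $r+\omega$, so every $y$ satisfies $\sum_iu(x_i,y)+d(y)\ge1-r-\omega$. Comparing the points $c_i$ with the points $v(x_i)$, we obtain
\[
(1-r-\omega)\kappa\le\sum_i\int u(x_i,y)\|v(y)-v(x_i)\|^2\,dy+\int d\,\bigl(2\|v\|^2+2.04\bigr).
\]
Taking expectations gives $0.471\kappa\le4.08\,\xi+2.04D$. Hence
\begin{equation}\label{eq:kappa}
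\kappa\le8.7(\xi+D/2)\le0.0723 .
\end{equation}

Let $Q_i$ consist of the vertices $y$ for which $c_i$ is nearest to $v(y)$, with ties broken arbitrarily. Put $s_i=|Q_i|$ and $\kappa_i=\int_{Q_i}\|v-c_i\|^2$, and let $\bar v=c_i$ on $Q_i$. By minimality, $c_i$ is the mean of $v$ on $Q_i$. So the matrix
\[
\sum_is_ic_ic_i^{\mathrm T}=\mathrm{Id}-\int(v-\bar v)(v-\bar v)^{\mathrm T}
\]
has all its eigenvalues in $[1-\kappa,1]$, and the same holds for the Gram matrix of the vectors $\sqrt{s_i}\,c_i$. We have $\sum_is_i\|\Theta c_i\|^2\ge k-2\xi-\kappa$, and the $i$-th summand is at most $\min(1,s_i)$. Thus $\sum_i(1-s_i)_+\le0.089$ and $\sum_i(s_i-1)_+\le0.601$. It follows that, for $i\ne j$,
\[
\mu_{ij}:=\|c_i-c_j\|^2\ge(1-\kappa)\Bigl(\frac1{s_i}+\frac1{s_j}\Bigr)\ge\frac{4(1-\kappa)}{s_i+s_j}\ge1.426 .
\]

Let $y\in Q_i$ and $y'\in Q_j$. Then $(c_i-c_j)\cdot(v(y)-v(y'))=\mu_{ij}(1-\alpha-\alpha')$, where $\alpha=(v(y)-c_i)\cdot(c_j-c_i)/\mu_{ij}$ and $\alpha'$ is defined symmetrically. We have $\alpha\le1/2$ and $\alpha^2\le\|v(y)-c_i\|^2/\mu_{ij}$, and similarly for $\alpha'$. Moreover,
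\[
1-\alpha-\alpha'\ge\tfrac13-6\alpha^2\alpha'^2 .
\]
This is clear if $\alpha$ or $\alpha'$ is negative. Otherwise $\alpha+\alpha'\le\frac12+2\alpha\alpha'\le\frac23+6\alpha^2\alpha'^2$. On the other hand,
\[
\frac12\iint U(y,y')\,(\bar v(y)-\bar v(y'))\cdot(v(y)-v(y'))=\int\bar v\cdot(v-\Theta v)-\int d\,\bar v\cdot v\le\xi+1.02D .
\]
Writing $e_{ij}=\iint_{Q_i\times Q_j}U$, we conclude that
\[
\sum_{i<j}\mu_{ij}e_{ij}\le3\xi+3.06D+18\sum_{i<j}\frac{\kappa_i\kappa_j}{\mu_{ij}} .
\]
The last term is at most $5.13\kappa^2$, because
\[
\sum_{i<j}\kappa_i\kappa_j(s_i+s_j)=\sum_is_i\kappa_i(\kappa-\kappa_i)\le\kappa^2\Bigl(1+\sum_i\frac{(s_i-1)_+^2}{4s_i}\Bigr)\le1.057\kappa^2 .
\]
By~\eqref{eq:kappa},
\[
D+\sum_{i<j}e_{ij}\le D+\frac{3\xi+3.06D+5.13\cdot8.7^2(\xi+D/2)^2}{1.426}.
\]
The right side is a convex function of $(\xi,D)$ that vanishes at the origin. It is below $0.0365$ at $(0.0083,0)$ and $(0,0.0091)$, and below $0.0175$ at $(0.005,0)$ and $(0,0.005)$. By Lemma~\ref{lem:xi}, it is at most $\eps^*$. Since $\partial Q_i=\int_{Q_i}d+\sum_{j\ne i}e_{ij}$, the lemma follows.
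\end{proof}

Start with $V_i=Q_i$ and $V_0=\emptyset$, and write $\gamma_i(y)=|N(y)\cap V_i|$. For $i\ge1$, we repeatedly move a vertex $y\in V_i$ with $\gamma_i(y)\le1/2$ to $V_0$, or a vertex $y\in V_0$ with $\gamma_i(y)>1/2$ to $V_i$. Each move strictly decreases $\partial V_i$, as $U(y,y)=1$. So the process ends, and then for every $i\ge1$,
\begin{equation}\label{eq:half}
\gamma_i>1/2\ \text{ on }V_i,\qquad\gamma_i\le1/2\ \text{ outside }V_i .
\end{equation}
Since $\partial S\ge|S|(1-|S|)$, the mass of $V_i$ never lies in $[0.038,0.962]$. It changes by $1/\Delta\le1/2$ in a move, so it stays above $0.962$.

For $i\ge1$, put $r_i=|V_i|-1$ and $\eps_i=\partial V_i\le\eps^*$. Let $E=\sum_{i\ge1}\eps_i$ and $Z=E+\int d^2$. Then $Z\le E+D\le0.073$. We have $-r_i\le\eps_i/|V_i|$, and so
\begin{equation}\label{eq:sizes}
|V_0|+\sum_{i}(r_i)_+\le r+\sum_{i:\,r_i<0}\frac{\eps_i}{|V_i|}\le r+0.076\le0.588 .
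\end{equation}
Every $y\in V_0$ satisfies $\sum_{i\ge1}\gamma_i(y)+d(y)\ge1-|V_0|$. Integrating gives $|V_0|(1-|V_0|)\le0.073$, so $|V_0|\le0.08$. Hence $\sum_{i\ge1}\gamma_i+d^2\ge0.92-\frac14$ on $V_0$, and integrating again gives
\begin{equation}\label{eq:V0}
|V_0|\le1.5Z,\qquad|V_0|^2\le0.12Z .
\end{equation}

\subsection{Counting closed walks}

Let $U_i$ and $W_i$ be the restrictions of $U$ and $W$ to $V_i$. We first count the walks inside one part. Fix $i\ge1$, let $\eta=1-\gamma_i$ on $V_i$, and let $p_l=\sum_{j=0}^l(-r_i)^j$. Note that $0<p_l\le1.04$.

\begin{lem}\label{lem:inside}
\[
\tr U_i^m\le1+r_i^m-m\Bigl(p_{m-2}\,\eps_i-p_{m-3}\int_{V_i}\eta^2-\eps_i^2\sum_{l=0}^{m-4}p_l-0.1\eps_i^2\Bigr).
\]
\end{lem}

\begin{proof}
Let $M(z)=\sum_jM_jz^j$, where $M_j=\langle\eta,U_i^j\eta\rangle$. Then $0\le M_0\le\eps_i/2$, and $0\le M_j\le\eps_i^2$ for $j\ge1$. Since $U_i+W_i$ is the all-one kernel on $V_i$ and $U_i\one=\one-\eta$, we have the identity of formal power series
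\[
\frac{\det(1+zW_i)}{\det(1-zU_i)}=1+z\langle\one,(1-zU_i)^{-1}\one\rangle=\frac{1+r_iz}{1-z}\,\bigl(1-X(z)\bigr),
\quad X(z)=\frac{z^2(\eps_i-zM(z))}{(1-z)(1+r_iz)} .
\]
Take logarithms and compare the coefficients of $z^m$. As $m$ is odd and $\tr W_i^m\ge0$,
\[
\tr U_i^m\le\tr U_i^m+\tr W_i^m=1+r_i^m-m\sum_{j\ge1}\frac1j\,[z^m]X^j .
\]
The coefficient of $z^{l+2}$ in $X$ is $X_l=\eps_ip_l-\sum_{j=0}^{l-1}M_jp_{l-1-j}$. The term $j=1$ of the series is $X_{m-2}$, which accounts for everything in the lemma except $0.1\eps_i^2$.

For $l\le m-2$, we have $X_l\le1.04\eps_i$, $X_0\ge0$ and $X_1\ge(\frac12-r_i)\eps_i\ge-0.088\eps_i$. If $l\ge2$ and $r_i\ge0$, then $p_{l-1}\le1-r_i+r_i^2$. For either sign of $r_i$ it follows that $p_l-p_{l-1}/2=1-(r_i+\frac12)p_{l-1}\ge0.17$, and so
\[
X_l\ge\bigl(0.17-1.04(m-3)\eps_i\bigr)\eps_i\ge0\qquad(2\le l\le m-2).
\]
Thus every negative product in $[z^m]X^j$ contains the factor $X_1$. For $j\ge2$, this gives
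\[
-\frac1j[z^m]X^j\le0.088\eps_i\cdot1.04\eps_i\cdot\bigl(1.04(m-3)\eps_i\bigr)^{j-2}.
\]
These bounds sum to at most $0.1\eps_i^2$.
\end{proof}

Let $q_i=1-r_i+r_i^2+\eps_i$ if $r_i\ge0$, and $q_i=1/|V_i|$ otherwise. Then $p_{m-3}\le q_i$. We also have $U_i^{m-2}\le q_i$ entrywise. This is trivial if $r_i<0$, and otherwise it suffices to bound $U_i^3$. An entry of $U_i^3$ is at most $\iint_{A\times A'}U$ for some $A,A'\subseteq V_i$ of mass one. This integral is at most $1-\iint_{A\times(V_i\setminus A')}U\le1-(r_i-\eps_i-r_i^2)$.

Every closed $m$-walk of $U$ that is not contained in one of $V_1,\dots,V_k$ is of at least one of the following three kinds.
\begin{itemize}
\item \emph{Exactly $m-1$ of its positions lie in some $V_i$.} For given $i$, these walks contribute at most $mq_i\int_{y\notin V_i}\gamma_i^2$ to $\tr U^m$.
\item \emph{Between $2$ and $m-2$ of its positions lie in some $V_i$.} As $m$ is odd, some maximal run of positions inside or outside $V_i$ has length at least two. Its two ends give non-consecutive steps, one entering $V_i$ and one leaving it. There are $m(m-3)$ ways to place these steps, so for given $i$ the contribution is at most $m(m-3)\eps_i^2$.
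\item \emph{Each of $V_1,\dots,V_k$ contains at most one of its positions.} These are walks of the kernel $U'$ obtained from $U$ by deleting $U_1,\dots,U_k$. By~\eqref{eq:V0}, $\tr U'^2\le2E+|V_0|^2\le2.12Z$. So the contribution is at most $(2.12Z)^{m/2}\le0.026\,mZ$.
\end{itemize}

Next we use~\eqref{eq:half} and the inequality $a+b\le\frac12+2ab$ for $a,b\le\frac12$:
\[
\int_{V_i}\eta^2+\int_{y\notin V_i}\gamma_i^2=\int_{V_i}d\,\eta+\iint_{x\in V_i,\,y\notin V_i}U(x,y)\bigl(\eta(x)+\gamma_i(y)\bigr)\le\frac{\eps_i}2+2\eps_i^2\le0.573\,\eps_i .
\]
By~\eqref{eq:sizes} and $0.588^4<0.12$, we also have $\sum_ir_i^m\le r^m+0.12\,m\sum_{i:\,r_i<0}\eps_i/|V_i|$. Adding up all these estimates gives
\begin{equation}\label{eq:total}
\frac{\tr U^m-k-r^m}m\le0.026Z-\sum_{i\ge1}g_i\eps_i ,
\end{equation}
where
\[
g_i=p_{m-2}-0.573\,q_i-\eps_i\Bigl(\sum_{l=0}^{m-4}p_l+m-3+0.1\Bigr)-\frac{0.12}{|V_i|}\cdot1_{\{r_i<0\}} .
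\]

If $r_i<0$, then $p_l\le1/|V_i|$ and $p_{m-2}\ge0.999/|V_i|$. Hence
\[
g_i\ge\frac{0.999-0.573-0.073-0.12}{|V_i|}-0.077\ge0.15 .
\]
If $r_i\ge0$, then $p_{m-2}\ge1-r_i+r_i^2-r_i^3$ and $p_{2l}+p_{2l+1}\le2-r_i$. Hence
\[
g_i\ge0.427(1-r_i+r_i^2)-r_i^3+0.0365r_i-0.171 .
\]
This is at least $0.15$ for $r_i\le0.138$, at least $0.058$ for $r_i\le0.45$, and at least $-0.033$ for $r_i\le0.588$.

If every $r_i\le0.45$, then $\sum_ig_i\eps_i\ge0.058E$. Otherwise, say $r_1>0.45$. Then~\eqref{eq:sizes} gives $r>0.37$, and $r_i\le0.138$ for all $i\ge2$. On $V_0$ we have $\gamma_1\le1-\gamma_1=\gamma_0+\sum_{i\ge2}\gamma_i+d$, and therefore $\eps_1\le(E-\eps_1)+D+|V_0|^2$. Using~\eqref{eq:V0}, we get
\[
\sum_ig_i\eps_i\ge0.15E-0.183\eps_1\ge0.058E-0.011Z-rD .
\]
In both cases,~\eqref{eq:hyp} and~\eqref{eq:total} yield
\[
rD+\frac12\int d^2\le\Phi\le rD+0.037\int d^2-0.021E .
\]
So $d\equiv0$ and $E=0$, and then $V_0=\emptyset$ by~\eqref{eq:V0}. Each of $V_1,\dots,V_k$ is thus a union of components of the complement of $G$. Every component has mass at least one and $L<k+1$, so there are exactly $k$ of them. This completes the proof of Proposition~\ref{prop:main}.

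\section{Exact result --- proof of Theorem~\ref{thm:main}}\label{sec:exact}

First consider a graph $G$ with $d\equiv0$ whose complement has $k$ components $V_1,\dots,V_k$. Write $|V_i|=1+r_i$, so that $r_i\ge0$ and $\sum_ir_i=r$. The graph $G[V_i]$ is $r_i\Delta$-regular, and therefore $\tr U_i^m+\tr W_i^m=1+r_i^m$. By Lemma~\ref{lem:compl},
\[
\tr W^m=(L-1)^m-(k-1)-\sum_ir_i^m+\sum_i\tr W_i^m\ge(L-1)^m-(k-1)-r^m .
\]
Equality holds precisely when at most one $r_i$ is non-zero and no $G[V_i]$ has a closed walk of length $m$. A graph has such a walk if and only if it has an odd cycle of length at most $m$. So equality holds precisely for the graphs of Construction~\ref{con}.

Now let $G$ be any graph of minimum degree at least $\delta$ with $\tr W^m\le(L-1)^m-(k-1)-r^m$. Lemma~\ref{lem:compl} gives~\eqref{eq:hyp}, and by Proposition~\ref{prop:main}, $G$ is of the kind just considered. Multiplying by $\Delta^m$ proves Theorem~\ref{thm:main}.\qed

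\begin{proof}[Proof of Corollary~\ref{cor:density}]
The number of copies of $C_m$ is $\hom(C_m,G)/(2m)+O(n^{m-1})$, and the stated density is continuous in $p$. So the lower bound follows from Theorem~\ref{thm:main}. For the upper bound, take Construction~\ref{con} on $2\lceil n/2\rceil$ vertices, with $\Delta$ the largest even integer not exceeding $qn$. Delete one vertex if $n$ is odd.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For regular graphs, our result can be read as an analogue of Chase's theorem for all odd cycles. If $A$ is the adjacency matrix of a $(\Delta-1)$-regular graph on $k\Delta+\rho$ vertices, where $0\le\rho<\Delta$, then
\[
\tr(A+\mathrm{Id})^m\le k\Delta^m+\rho^m
\]
for every odd $m\ge3$. It would be interesting to know whether it suffices to assume that the maximum degree is at most $\Delta-1$.

The problem of Bennett, Dudek, Lidick\'y and Pikhurko~\cite{BDLP}, in which only the edge density is prescribed, is not settled here. Unequal degrees do help in that problem. For example, an independent set of size $2n/5$ joined to a $(7n/30)$-regular bipartite graph has edge density $0.62$ and pentagon homomorphism density $0.0824\ldots$. The minimum among regular graphs of this density is $0.0828\ldots$. To extend our approach, one would first need a version of Lemma~\ref{lem:key} for irregular graphs whose error is quadratic in the variation of the degrees.

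\begin{thebibliography}{99}

\bibitem{BDLP} P.~Bennett, A.~Dudek, B.~Lidick\'y and O.~Pikhurko. Minimizing the number of 5-cycles in graphs with given edge-density. \emph{Combin. Probab. Comput.} 29 (2020). arXiv:1803.00165.

\bibitem{Chase} Z.~Chase. The maximum number of triangles in a graph of given maximum degree. \emph{Adv. Comb.} (2020). arXiv:1912.01600.

\bibitem{DRVW} A.~Deshpande, L.~Rademacher, S.~Vempala and G.~Wang. Matrix approximation and projective clustering via volume sampling. \emph{Theory Comput.} 2 (2006), 225--247.

\bibitem{EFR} P.~Erd\H os, R.~J. Faudree and C.~C. Rousseau. Extremal problems involving vertices and edges on odd cycles. \emph{Discrete Math.} 101 (1992), 23--31.

\bibitem{GHV} A.~Grzesik, P.~Hu and J.~Volec. Minimum number of edges that occur in odd cycles. \emph{J. Combin. Theory Ser. B} 137 (2019). arXiv:1605.09055.

\bibitem{IKY} S.~Im, T.~Kim and H.~Yang. Goodman-type lower bounds for odd cycles I: The dense regime. arXiv:2610.18277, 2026.

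\bibitem{JV} K.~Jain and V.~V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. \emph{J. ACM} 48 (2001), 274--296.

\bibitem{KL} J.~S. Kim and J.~Lee. Extended commonality of paths and cycles via Schur convexity. \emph{J. Combin. Theory Ser. B} 166 (2024).

\bibitem{Lo} A.~Lo. Cliques in graphs with bounded minimum degree. \emph{Combin. Probab. Comput.} 21 (2012), 457--482.

\bibitem{MP} R.~R. Mettu and C.~G. Plaxton. The online median problem. \emph{SIAM J. Comput.} 32 (2003), 816--832.

\bibitem{Raz} A.~A. Razborov. On the minimal density of triangles in graphs. \emph{Combin. Probab. Comput.} 17 (2008), 603--618.

\bibitem{Rei} C.~Reiher. The clique density theorem. \emph{Ann. of Math.} 184 (2016), 683--707.

\end{thebibliography}

\end{document}
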